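# Robust chaos and the exact phase diagram of singular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the singular maps $x_{n+1}=b-|x_n|^z$ have robust chaos for every $0<|z|<1$, on the whole interval of $b$ where no stable fixed point exists. The proof uses an explicit expanding metric centered at a complex fixed point. It gives a unique absolutely continuous invariant measure that describes almost every orbit. Outside that interval we determine exactly where a chaotic attractor coexists with the stable fixed point. At the boundaries of the interval, the Lyapunov exponent either vanishes like the square root of the distance to the boundary or stays bounded away from zero. The two behaviors are separated by $z=1/2$ on the type-I boundary, and by $z=-1/2$ and $z=z_*\approx0.244$ on the type-III boundary.

## 1. Introduction

Chaotic signals have been proposed for transmitting and encrypting information [1, 2]. Such schemes need chaos that survives small changes of the parameters. Following Banerjee, Yorke and Grebogi [3], chaos is called robust on an open set of parameters if that set contains no periodic windows and the chaotic attractor is unique.

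Cosenza and Alvarez-Llamoza [4] proposed the maps $b-|x|^z$, $|z|<1$, as a simple example. They calculated the values $b_\pm(z)$ at which the stable fixed points are lost. From bifurcation diagrams and numerical Lyapunov exponents, they concluded that chaos is robust between these values and that it sets in by type-I or type-III intermittency. Kawabe and Kondo [5] had earlier studied the related logarithmic map, and the singular maps have since served as units of chaotic networks [6].

To our knowledge, robustness has not been proved for this family. The Schwarzian derivative is positive, so Singer's theorem does not exclude stable cycles. The slope is in general smaller than one on part of the attractor. Rigorous work on maps with cusps starts from an expansion hypothesis, a full-branch structure or a given invariant measure [7–9], and the exactly solvable cusp map [10] is the single point $z=1/2$, $b=1/4$ of the family. The square-root law for the Lyapunov exponent predicted by Pomeau and Manneville [11] has been derived for Boole-type maps, whose invariant densities are explicit [12, 13]. Other exponents have been found numerically when reinjection is not uniform [14].

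In this article we prove the robustness asserted in [4], extend the phase diagram to parameters outside the robust interval, and determine the order of both transitions. The last result corrects the picture in [4], since for explicit ranges of $z$ the transition is discontinuous. Section 2 contains the statements and their proofs, and Section 3 the conclusions.

## 2. Singular maps

The family under study is
$$x_{n+1}=b-|x_n|^z,\qquad 0<|z|<1. \tag{1}$$
With $\gamma=|z|^{1/(1-z)}$, the boundaries found in [4] are $b_\pm=\gamma^z\pm\gamma$. The substitution $x=\operatorname{sgn}(z)\gamma y$, $b=\gamma^z+\operatorname{sgn}(z)\gamma a$ turns Eq. (1) into
$$g(y)=a-\phi(|y|),\qquad \phi(s)=\frac{s^z-1}{z}. \tag{2}$$
The interval $b_-<b<b_+$ becomes $|a|<1$. The tangent bifurcation (type I) occurs at $a=y=-1$, and the inverse period doubling (type III) at $a=y=1$. We also admit $z=0$, reading formulas as limits. Then $\phi=\ln$ and $g$ is the logarithmic map.

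The map $g$ is even and decreases for $y>0$, with $|g'(y)|=|y|^{z-1}$. The countably many orbits that hit the origin, where the slope is infinite, are left aside. On the extended line put $v_1=g(0)$ and $v_2=g(v_1)$. Thus $v_1=a+1/z$ for $z>0$. For $z\le0$ we have $v_1=+\infty$, with $v_2=a+1/z$ if $z<0$ and $v_2=-\infty$ if $z=0$.

Since $\phi(s)\le s-1$, we have $g(y)-y\ge a+1$ for $y<0$. For $a>-1$, therefore, the interval $[v_2,v_1]$ is invariant and absorbs every orbit. There is then a single fixed point $p$, and it is positive. For $a\le-1$, let $p$ be the unique fixed point in $(-\infty,-1]$. In both cases $|g'(p)|<1$ exactly when $|a|>1$.

We write *acip* for an invariant probability measure that is absolutely continuous with respect to Lebesgue measure.

### 2.1. Robust chaos

**Theorem 1.** *Let $|z|<1$ and $|a|<1$, and let $\Lambda>1$ be given by Eq. (7) below.*

1. *Every orbit satisfies $\liminf n^{-1}\ln|(g^n)'(y)|\ge\ln\Lambda$. In particular, all periodic orbits are repelling.*
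2. *There is exactly one acip $\mu$. Its density is continuous and its support is a finite union of intervals.*
3. *Lebesgue almost every orbit is distributed according to $\mu$ and has Lyapunov exponent $\lambda=\int\ln|g'|\,d\mu\ge\ln\Lambda$.*
4. *The density, as an element of $L^1$, and the exponent $\lambda$ depend continuously on $(a,z)$.*

The proof rests on a metric that we construct for every real $a$. For $|a|<1$, choose $\sigma=\pm1$, $0<\theta\le\pi/2$ and $r>0$ such that
$$r^{1-z}=\frac{\sin z\theta}{z\sin\theta},\qquad a=\frac{r^z\cos z\theta-1}{z}+\sigma r\cos\theta. \tag{3}$$
The first equation defines $r(\theta)$. The right side of the second tends to $\sigma$ as $\theta\to0$, and does not depend on $\sigma$ at $\theta=\pi/2$. A solution therefore exists by the intermediate value theorem. For $|a|\ge1$, take $\sigma=\operatorname{sgn}a$, $\theta=0$ and $r=|p|$. In both cases the point $w=\sigma r\cos\theta+ir\sin\theta$ satisfies
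$$\bar w=a-\phi(re^{i\theta}). \tag{4}$$
Define
$$\rho(y)=\frac1{|y-w|^2},\qquad dm=\rho\,dy,\qquad W(y)=\frac{\rho(y)}{|g'(y)|\,\rho(g(y))}. \tag{5}$$
Then $1/W$ is the factor by which $g$ stretches $m$-length.

Attaching a Cauchy density to a fixed point in the upper half-plane is classical for Boole-type maps, where that density is invariant [12, 15]. Here it is not invariant, but it is expanded. The next lemma is an explicit form of Julia's lemma for $\phi$, combined with the symmetry of $g$.

**Lemma 1.** *At $y=\pm\sigma re^t$ the function $W$ equals*
$$W_\pm(t)=r^{z-1}\,\frac{\cosh zt-\cos z\theta}{z^2(\cosh t\mp\cos\theta)}. \tag{6}$$
*Moreover $W_-\le W_+\le1/\Lambda$, where*
$$\Lambda=\frac{z\tan(\theta/2)}{\tan(z\theta/2)}\quad(|a|<1),\qquad \Lambda=|p|^{1-z}\quad(|a|\ge1). \tag{7}$$
*We have $\Lambda>1$ unless $|a|=1$, and in that case $W(y)<1$ for $y\ne p$.*

*Proof.* By Eq. (4),
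$$|g(y)-w|^2=|\phi(|y|)-\phi(re^{i\theta})|^2=2r^{2z}e^{zt}\,\frac{\cosh zt-\cos z\theta}{z^2}.$$
Also $|y-w|^2=2r^2e^t(\cosh t\mp\cos\theta)$ and $|g'(y)|=r^{z-1}e^{(z-1)t}$. This gives Eq. (6), and $W_-\le W_+$ because $\cos\theta\ge0$. For $|z|<1$,
$$\frac{\cosh zt-1}{z^2}\le\cosh t-1,\qquad \frac{1-\cos z\theta}{z^2}\ge1-\cos\theta,$$
and the first inequality is strict for $t\neq0$. Hence $W_+$ is largest at $t=0$, where it equals $1/\Lambda$. Convexity of the tangent gives $\Lambda>1$ for $|a|<1$. ∎

The multiplier of a cycle other than $p$ has modulus $\prod 1/W$, taken along the cycle. Consequently, **for every real $a$, all periodic orbits other than $p$ are repelling.** For $|a|<1$ we also have $\rho\le(\operatorname{Im}w)^{-2}$, so
$$|(g^n)'(y)|\ge\Lambda^n\rho(y)(\operatorname{Im}w)^2.$$
This proves part 1 of Theorem 1.

For the invariant measure we use the variation method of Lasota and Yorke [16], and the idea of Li and Yorke [17] that an invariant density must occupy a neighborhood of a turning point. The transfer operator with respect to $m$ is
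$$LH(g(s))=W(s)H(s)+W(-s)H(-s),\qquad s\ne0, \tag{8}$$
with $LH=0$ outside $g((0,\infty))$. It is positive and preserves integrals. It does not increase the norm $\|\cdot\|$ of $L^1(m)$.

Let $\mathcal A$ be the space of absolutely continuous functions that vanish at $\pm\infty$ and have finite variation $V(H)=\int|H'|\,dy$. Both $W_\pm$ and their derivatives decay exponentially as $|t|\to\infty$, so $W\in\mathcal A$ and $W(0)=0$. The function $LH$ therefore has no jumps at the ends of the range of $g$. It follows that $L\mathcal A\subset\mathcal A$ and
$$V(LH)\le V(WH)\le\int W|H'|\,dy+\int|W'||H|\,dy. \tag{9}$$

Let $N=\mathbb R$ if $|a|<1$. If $|a|>1$, let $N$ be the set of points whose orbits do not converge to $p$. In both cases $m(N)<\infty$.

**Lemma 2.** *Let $|a|\ne1$.*

*(a) Every forward invariant measurable set $Y$ with $0<m(Y)<\infty$ carries an acip.*

*(b) The density $H=d\mu/dm$ of any acip lies in $\mathcal A$, and $H(0)>0$.*

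*(c) There is at most one acip. If it exists, its support is a finite union of intervals, and almost every orbit in $N$ is distributed according to it, with Lyapunov exponent*
$$\lambda=\int\ln(1/W)\,d\mu\ge\ln\Lambda. \tag{10}$$

*Proof.* Choose $\eta>0$ with $\kappa=\Lambda^{-1}+\eta<1$. Choose a compact subset of $\mathbb R\setminus\{0\}$ outside which $\int|W'|\,dy\le\eta$. On that subset $|W'|\le C\rho$. Since $\sup|H|\le V(H)$, Eq. (9) gives
$$V(LH)\le\kappa V(H)+C\|H\|. \tag{11}$$
Thus $\limsup V(L^nG)\le C\|G\|/(1-\kappa)$ for $G$ in the dense set $\mathcal A\cap L^1(m)$.

(a) The averages $n^{-1}\sum_{j<n}L^j1_Y$ vanish outside $Y$ and have integral $m(Y)$. They lie within $\|G-1_Y\|$ of the functions $1_Y\,n^{-1}\sum_{j<n}L^jG$. The latter form a precompact set in $L^1(m)$, by Helly's theorem and $m(Y)<\infty$. As $\|G-1_Y\|$ can be made arbitrarily small, the averages have a limit point. It is invariant, and after normalization it is the required density.

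(b) Since $\|H-L^nG\|\le\|H-G\|$, the density $H$ is a limit of functions of uniformly bounded variation. It therefore has bounded variation. By Eq. (8), the singular part of the measure $dH$ has total mass at most $\Lambda^{-1}$ times its own, so it vanishes. Hence $H$ is absolutely continuous, $LH=H$ holds everywhere, and $H(\pm\infty)=0$.

Let $P=\{H>0\}$. If $|a|>1$, Poincaré recurrence shows that $H$ vanishes near $p$, and hence also near $-p$. In all cases, then, $P$ is open, $m(P)<\infty$, and $g(P\setminus\{0\})\subset P$ by Eq. (8). Let $J$ be a component of $P$ of greatest $m$-length. If $0\notin J$, then $g(J)\subset P$ would be a longer interval, by Lemma 1. So $0\in J$.

(c) Let $D$ be the difference of two invariant probability densities. Then $L|D|\ge|D|$ with equal integrals, so the positive and negative parts of $D$ are invariant. They cannot both be positive at $0$, so one of them vanishes by (b). Since $\int D\,dm=0$, we get $D=0$. The acip $\mu$ is thus unique, and hence ergodic.

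By recurrence, some $g^j(J)$ with $j\ge1$ meets $J$. The union of the images of $J$ then has at most $j$ components. It lies in the support of $\mu$ and has full measure by ergodicity, so its closure is the support.

The functions $\ln|g'|$ and $\ln\rho$ are $\mu$-integrable because $H$ is bounded, and vanishes near $p$ when $|a|>1$. Integrating the logarithm of $W$ in Eq. (5) gives $\int\ln|g'|\,d\mu=\int\ln(1/W)\,d\mu$. Finally, consider the points of $N$ at which Birkhoff's theorem fails for $\ln|g'|$ or for some continuous function of compact support. They form a forward invariant set of $\mu$-measure zero. By (a) and uniqueness, this set has Lebesgue measure zero. ∎

Lemma 2 with $Y=\mathbb R$ proves parts 2 and 3 of Theorem 1.

For part 4, note that $\theta$ stays away from zero on compact sets of parameters. The constants in Eq. (11) are then uniform, and the invariant densities $H$ have uniformly bounded variation. Along a convergent sequence of parameters, pass to a subsequence on which $w$ converges and $H$ converges pointwise. The Lebesgue densities $H\rho$ are bounded by $C/(1+y^2)$. By dominated convergence they converge in $L^1$ to an invariant probability density of the limiting map, and the exponents converge as well. Uniqueness identifies the limit. This completes the proof of Theorem 1.

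### 2.2. Phase diagram

For $|a|>1$ the fixed point $p$ is stable, but a chaotic attractor may still exist. On the side $a>1$ its existence is governed by a cycle of period two.

Let $0<q_1<q_2=Rq_1$ be such a cycle. Subtracting its two equations gives $q_2-q_1=\phi(q_2)-\phi(q_1)$, and so
$$q_1^{z-1}=\frac{R-1}{\phi(R)},\qquad a=a(R):=Rq_1+\phi(q_1). \tag{12}$$
Conversely, each $R>1$ gives a cycle in this way, and $a(R)\to1$ as $R\to1$.

For $a>-1$ the map $g^2$ increases on $(0,p]$. Two consecutive fixed points of an increasing map cannot both be repelling. By Lemma 1 there is thus no positive 2-cycle for $|a|<1$, and at most one for $a\ge1$. By continuity, $a(R)$ is strictly increasing and larger than $1$. We record two consequences.

- If $|a|<1$, or if $a=1$ and $v_2<0$, then $g^2(y)<y$ on $(0,p)$.
- If $a>1$ and $v_2<0$, the cycle exists by the intermediate value theorem. The interval $B=(q_1,q_2)$ is attracted to $p$, and $g^2(y)<y$ on $(0,q_1)$.

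For $z\neq0$ put $k=(R-1)/(R^z-1)$, so that $q_1^z/z=kq_1$. If $z>0$, then $v_1=q_1(R+k)$ and $q_1-v_2=(v_1^z-q_2^z)/z$. If $z<0$, then $q_1-v_2=-q_2^z/z$. Therefore
$$\frac{q_1-v_2}{q_1}=\Gamma(R):=\begin{cases}k\,[(R+k)^z-R^z],& z>0,\\[4pt] (R-1)/(R^{|z|}-1),& z<0.\end{cases} \tag{13}$$

The function $\Gamma$ increases strictly to infinity. For $z<0$ this follows from concavity of $R^{|z|}$. For $z>0$, write $R=e^{2\tau}$ and
$$\Gamma=z\left(\frac{\sinh\tau}{\sinh z\tau}\right)^2\int_0^1\left(1+s\,\frac kR\right)^{z-1}ds.$$
Here $\sinh\tau/\sinh z\tau$ increases to infinity, while $k/R=(1-e^{-2\tau})/(e^{2z\tau}-1)$ decreases.

The initial value $\Gamma(1^+)$ equals $1-v_2$ at $a=1$. It is $1/|z|$ for $z<0$, and $(F(z)-1)/z$ for $z>0$, where $F(z)=(1+1/z)^z$. The inequality $F''<0$ is equivalent to
$$[(1+z)\ln(1+1/z)-1]^2<1/z,$$
which follows from $(1+z)^{-1}<\ln(1+1/z)\le[z(1+z)]^{-1/2}$. As $F(0^+)=1$, the quotient $(F(z)-1)/z$ decreases strictly, from $\infty$ to $1$. Hence the equation
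$$(1+1/z)^z=1+2z \tag{14}$$
has exactly one root $z_*\approx0.244$ in $(0,1)$. We have $z_*<1/4$ because $5^{1/4}<3/2$. Thus
$$v_2<-1\ \text{ at } a=1\quad\Longleftrightarrow\quad -\tfrac12<z<z_*, \tag{15}$$
and $v_2=-1$ at the two ends of this range.

**Theorem 2.** *Let $|z|<1$ and $|a|>1$. An acip exists if and only if one of the following holds.*

1. *$z>1/2$ and $A_-\le a<-1$, where $A_-=(2z)^{-1/(1-z)}-1/z$.*
2. *$z<-1/2$ or $z>z_*$, and $1<a\le A_+$, where $A_+=a(R)$ at the unique root $R>1$ of $\Gamma(R)=2$.*

*In these cases the acip is unique and has positive Lyapunov exponent. Almost every orbit either converges to $p$ or is distributed according to the acip, and both alternatives have positive Lebesgue measure. In all other cases almost every orbit converges to $p$.*

To exclude attractors of higher period we need one more lemma. For $a=1$, set $q_1=q_2=1$ and $B=\{1\}$.

**Lemma 3.** *Let $a\ge1$ and $v_2<-p$. Every nonempty open set $P$ with $g(P\setminus\{0\})\subset P$ meets $B$.*

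*Proof.* The value $v_2$ does not decrease with $a\ge1$; for $z>0$ its derivative is $1-v_1^{z-1}>0$. Since $p\ge1$, Eq. (15) gives $-1/2<z<1/4$.

Suppose that $P$ misses $B$, so that $\pm p\notin P$. Take an open interval $J_0\subset P$ and put $J_{n+1}=g(J_n\setminus\{0\})$. These are open intervals in $P$.

If $0\in J_n$, then $J_n\subset(-p,p)$ and $J_{n+1}\subset(p,\infty)$. The interval $J_{n+2}$ has left end $v_2<-p$ and misses $-p$. So $g^2(y)<-p$ for all nonzero $y\in J_n$. Put $u=|y|/p$ and $s=g(y)/p$. From $\phi(pu)-\phi(p)=p^z\phi(u)$ and $p^{1-z}\ge1$ we obtain
$$\phi(s)>2,\qquad \phi(u)\le1-s.$$
At a fixed argument, $\phi$ is nondecreasing in $z$. In each range below, use the upper end of the range in the first inequality and the lower end in the second.

| range of $z$ | bound on $s$ | bound on $u$ |
|---|---|---|
| $(-1/2,-1/4]$ | $s>16$ | $u^{-1/2}>17/2$ |
| $[-1/4,0]$ | $s>7$ | $u^{-1/4}>5/2$ |
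| $[0,1/4)$ | $s>5$ | $u^{-1}>e^4$ |

In every case $e^{|t|/4}=u^{-1/4}>5/2$. Since $|z|\le1/2$, Eq. (6) gives
$$\frac1{W(y)}\ge\left(\frac{z\sinh(t/2)}{\sinh(zt/2)}\right)^2\ge\cosh^2(t/4)>2.1 .$$
The origin cuts $J_n$ into two parts. Applying this bound to the $m$-longer part yields $m(J_{n+1})\ge1.05\,m(J_n)$. Also $m(J_n)$ is bounded, because $|y|<p/39$ on $J_n$.

If $J_n\subset(-\infty,0)$, then $m(J_n)\le1/p$, and the length again grows by a fixed factor because $\sup W_-<1$. In the remaining case, $J_n\subset(0,\infty)$, the length does not decrease.

The first two cases can therefore occur only finitely often. But every orbit starting in $(0,\infty)\setminus[q_1,q_2]$ eventually leaves $(0,\infty)$, since $g^2(y)<y$ on $(0,q_1)$ and $v_2<0$. So some open interval $J_n$ lies in $[q_1,q_2]$, which is a contradiction. ∎

*Proof of Theorem 2.* By Lemma 2, an acip exists exactly when $N$ has positive measure, and it then has the stated properties. In that case $P=\{H>0\}$ is forward invariant, contains a neighborhood of $0$, and misses the basin of $p$.

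Let $a<-1$. If $v_1\le0$, every nonzero point converges to $p$. Otherwise there is a second negative fixed point $-q\in(-1,0)$, and $a=\phi(q)-q$ increases with $q$. Every point with $|y|>q$ converges to $p$. If $v_1>q$, so do the points near $0$, and there is no acip. If $v_1\le q$, the interval $[-q,q]$ is invariant and there is one.

The condition $v_1\le q$ requires $z>0$. As $v_1=-q+q^z/z$, it reads $q^{1-z}\ge1/(2z)$. This gives case 1.

Now let $a>1$. If $v_2\ge0$, an invariant density would vanish for $y<0$, contrary to $H(0)>0$. So we may assume that the cycle in Eq. (12) exists. There are three possibilities.

- If $v_2\ge-q_1$, then $g^2$ maps $[-q_1,q_1]$ into itself, and an acip exists.
- If $-p\le v_2<-q_1$, then $g^3$ maps the points near $0$ into $B$, and there is none.
- If $v_2<-p$, there is none by Lemma 3.

An acip thus exists exactly when $a=a(R)$ with $\Gamma(R)\le2$, and never for $z=0$. Both $a(R)$ and $\Gamma(R)$ increase, and $\Gamma(1^+)<2$ exactly when $z<-1/2$ or $z>z_*$. This gives case 2. ∎

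In the original parameter, the two crises at which the chaotic attractor disappears are
$$b=2^{-1/(1-z)}\quad(a=A_-),\qquad b=\operatorname{sgn}(z)\,(R+k)\,|k|^{-1/(1-z)}\quad(a=A_+).$$
For $z=1/2$, for example, the equation $\Gamma(R)=2$ becomes $X^3=X^2+X+3$ with $X=\sqrt R$. The chaotic attractor survives beyond $b_+=3/4$, up to $b=(X^2+X+1)/(X+1)^2\approx0.783$.

### 2.3. Lyapunov exponent at the critical boundaries

Fix $z$ and let $\epsilon=1-|a|$ tend to $0$ from above. The distance of $b$ from the boundary is $\gamma\epsilon$. The letters $c$ and $C$ denote positive constants that depend only on $z$, and $X\asymp Y$ means $cY\le X\le CY$ for small $\epsilon$.

**Theorem 3.** *Let $|z|<1$.*

1. *As $a\to-1^+$ (type-I boundary), $\lambda\asymp\epsilon^{1/2}$ if $z<1/2$, and $\lambda\asymp1$ if $z\ge1/2$.*
2. *As $a\to1^-$ (type-III boundary), $\lambda\asymp\epsilon^{1/2}$ if $-1/2<z<z_*$, and $\lambda\asymp1$ otherwise.*

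*Proof.* Let $\sigma=\pm1$ be the limit of $a$, and take the solution of Eq. (3) with small $\theta$. Expansion gives $r=1+O(\theta^2)$ and
$$\epsilon=\tfrac{1+z}6\,\theta^2+O(\theta^4)\quad(\sigma=1),\qquad \epsilon=\tfrac{1-z}2\,\theta^2+O(\theta^4)\quad(\sigma=-1).$$
Hence $\rho(y)\asymp[(y-\sigma)^2+\epsilon]^{-1}$. With $\xi=t+i\theta$, Eq. (6) becomes
$$W_+=r^{z-1}\left|\frac{\sinh(z\xi/2)}{z\sinh(\xi/2)}\right|^2,\qquad W_-=W_+\,|\tanh(\xi/2)|^2 .$$
These functions are smooth in $(t,\theta)$ near the origin, where
$$W_+=1-\tfrac{1-z^2}{12}|\xi|^2+O(|\xi|^4),\qquad W_-=\tfrac14|\xi|^2+O(|\xi|^4).$$
Together with Lemma 1 and the decay at large $|t|$, this gives
$$1-W_+\asymp\min(1,|\xi|^2),\qquad W_-\le C(1-W_+),\qquad 1-W_-\ge c. \tag{16}$$
For $|t|\le1$ it also gives $W_-\asymp1-W_+$.

Normalize the invariant density by $\max H=1$, and put $Z=\int H\rho\,dy$. Then $d\mu=Z^{-1}H\rho\,dy$.

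*Step 1: $\lambda\asymp1/Z$.* Let the maximum of $H$ be attained at $g(s)$, with $\sigma s>0$. Equation (8) gives $1\le W(s)+W(-s)H(-s)$, so $H(-s)\ge c$ by Eq. (16). On the half-line containing $-s$ we have $1-W\ge c$, and $H$ vanishes at infinity. Equation (9) with $LH=H$ now gives
$$c\le\int(1-W)|H'|\,dy\le\int|W'|H\,dy\le C. \tag{17}$$

Let $Q=\{y:\delta\le|\ln|y||\le1/\delta\}$. For a small fixed $\delta$, the integral of $|W'|$ outside $Q$ is less than half the lower bound in Eq. (17), uniformly for small $\epsilon$. On $Q$ we have $|W'|\le C$ and $1-W\ge c$. Therefore
$$\int_QH\,dy\ge c,\qquad \int_Q|H'|\,dy\le C. \tag{18}$$

The function $\rho\ln(1/W)$ is at least $c$ on $Q$. Its integral over $\mathbb R$ is at most $C$. Indeed, it is bounded near $\sigma$ by Eq. (16), has at most logarithmic singularities near $0$ and $-\sigma$, and is $O(y^{-2}\ln|y|)$ at infinity. Equations (10) and (18) yield
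$$\lambda\asymp1/Z,\qquad c\le Z\le m(\mathbb R)\le C\epsilon^{-1/2}. \tag{19}$$

*Step 2: local bounds on $H$.* Divide $Q$ into finitely many short intervals $I_j$ that do not depend on $\epsilon$. Then
$$\sum_j|I_j|\min_{I_j}H\ \ge\ \int_QH\,dy-\max_j|I_j|\int_Q|H'|\,dy .$$
If the intervals are short enough, Eq. (18) shows that for every small $\epsilon$ we have $H\ge c$ on at least one $I_j$.

Let $g_*$ be the map at $a=\sigma$. Suppose that an interior point $y$ of this $I_j$ satisfies $g_*^l(y)\notin\{0,\pm1\}$ for $0\le l<n$. Since $H\circ g\ge WH$, and $g^n\to g_*^n$ in $C^1$ near $y$, it follows that $H\ge c$ on a fixed neighborhood of $g_*^n(y)$. We shall choose one such $y$ and $n$ for each $I_j$, so the constants are uniform.

For $\sigma=1$ there is a second bound. Here $p=1+O(\epsilon)$. Take $y<p$ close to $1$ and put $U=[y,g(y)]$. As $g^2(y)<y$, every point of $U$ is $g(s)$ for some $s\in U$. Evaluate Eq. (8) at the minimum and at the maximum of $H$ on $U$. Using $W_-\asymp1-W_+$, we get
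$$c\min_{-U}H\le H(u)\le C\max_{-U}H,\qquad u\in U. \tag{20}$$

*Step 3: the cases with $Z\ge c\,\epsilon^{-1/2}$.* Let $\sigma=-1$ and $z<1/2$, so that $v_1>1$ for $g_*$. The images of an interval under $g_*$ cannot all stay in $[-1,1]$. If they did, they could not contain $0$, and their lengths would grow by at least a fixed amount at each step, since $|g_*'|>1$ on $(-1,1)$. Points with $|y|>1$ are mapped into $(-\infty,-1)$. So an open subset of each $I_j$ reaches that half-line, and all but countably many of its points avoid $0$ and $\pm1$.

By Step 2, $H\ge c$ on an interval $J\subset(-\infty,-1)$ taken from a fixed finite list. Shorten $J$ so that it lies to the left of $g_*(J)$. Its images under $g$ are then disjoint while they remain on the negative axis, and each has measure at least $\mu(J)\ge c/Z$. There are at least $c\,\epsilon^{-1/2}$ of them, because $g(y)-y\le C\epsilon$ for $|y+1|\le\epsilon^{1/2}$. Their total measure is at most $1$, so $Z\ge c\,\epsilon^{-1/2}$.

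Next let $\sigma=1$ and $-1/2<z<z_*$. By Eq. (15), Lemma 3 applies to $g_*$ and the union of the images of the interior of $I_j$. Some point of that interior therefore lands on $1$ without passing through $0$. Its first arrival at $1$ is from $-1$. Step 2 gives $H\ge c$ on a fixed neighborhood of $-1$, and Eq. (20) gives the same near $1$. Integrating $\rho$ over that neighborhood yields $Z\ge c\,\epsilon^{-1/2}$.

*Step 4: the cases with $Z\le C$.* Recall that $H=0$ outside $[v_2,v_1]$. For $z\ne0$ we also have $W\le Ce^{-(1-|z|)|t|}$. For $z>0$, Eq. (8) then gives
$$H(u)\le C(v_1-u)_+^{1/z-1}. \tag{21}$$

Let $\sigma=-1$. If $z>1/2$, then $v_2\ge-1+c$. So $H$ vanishes near $-1$, and $Z\le C$.

If $z=1/2$, then $v_1=1+\epsilon$, and $g(y)-y=\epsilon+(1-\sqrt{|y|})^2$ for $y<0$. For such $y$, invariance of $\mu$ applied to $(-\infty,g(y)]$ gives $\mu([y,g(y)])=\mu([|y|,\infty))$. Hence, by Eq. (21), for $v_2\le y\le-1/2$,
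$$\mu([y,g(y)])\le\frac CZ\,(1+\epsilon-|y|)_+^2\le\frac CZ\,(g(y)-y).$$
Summing along the orbit of $v_2$ gives $\mu([v_2,-1/2])\le C/Z$. The rest of the line also has measure at most $C/Z$, so $Z\le C$.

Let $\sigma=1$. If $z<-1/2$ or $z>z_*$, then $v_2\ge-1+c$. So $H$ vanishes near $-1$, and by Eq. (20) also near $1$. Thus $Z\le C$.

In the two remaining cases $v_2=-1+O(\epsilon)$. A point $u>v_2$ near $-1$ has preimages $\pm s$ with $-s<v_2$, so $H(u)=W(s)H(s)$.

- For $z=z_*$ we have $v_1-s\asymp u-v_2$, and the exponent in Eq. (21) exceeds $3$.
- For $z=-1/2$ we have $u-v_2=2s^{-1/2}$ and $W(s)\le Cs^{-1/2}$. Also $H(s)\le C/s$, by Eq. (8), because the preimages of a large $s$ have modulus $\asymp s^{-2}$.

In both cases $H(u)\le C(u-v_2)_+^3$ near $-1$. Equation (20) then gives $H(u)\le C(|u-1|+\epsilon)^3$ near $1$. So $H\rho$ is bounded near $1$, and $Z\le C$.

Steps 3 and 4, together with Eq. (19), prove the theorem. ∎

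On the stable side of either boundary, the exponent of the fixed point is $(z-1)\ln|p|$, which tends to zero. The cases $\lambda\asymp1$ are therefore discontinuous transitions. They include the type-III boundary for both values $z=\pm1/2$ plotted in [4], which explains the abrupt change reported there. They also include the type-I boundary for $z=1/2$.

## 3. Conclusions

We have proved that the singular maps have robust chaos on the whole interval $b_-(z)<b<b_+(z)$, and that the same holds for the logarithmic map with $|a|<1$. The attractor is unique, describes almost every orbit, and has a Lyapunov exponent that is continuous and bounded below explicitly. No stable cycle of period greater than one exists for any value of $b$.

The transition to chaos is continuous, with critical exponent $1/2$, exactly for $z<1/2$ on the type-I boundary and for $-1/2<z<z_*$ on the type-III boundary. Otherwise the Lyapunov exponent jumps. Strictly beyond these thresholds, a chaotic attractor coexists with the stable fixed point up to an explicit crisis curve. We have not determined the number of chaotic bands, the prefactor of the square-root law, or the statistics of orbits exactly on the lines $b=b_\pm(z)$.
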